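# Orbits of reductive spherical subgroups on flag schemes are uniform away from 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi proved that the orbits of a symmetric subgroup on the flag scheme over a $\mathbb Z[1/2]$-scheme are parametrized by a finite étale scheme, assuming a "local constancy hypothesis". We prove that this hypothesis always holds. We deduce this from a theorem on all reductive spherical subgroup schemes over Dedekind $\mathbb Z[1/2]$-schemes of generic characteristic zero. Their orbits on every partial flag scheme form smooth families over a finite étale scheme, and the closure order is the same in all fibres.

## 1. Introduction

Let $G$ be a reductive group scheme over $S$. Let $\mathcal B$ and $\mathrm{Par}$ be its schemes of Borel and of parabolic subgroups. Over an algebraically closed field, a subgroup is *spherical* if it has an open orbit on $\mathcal B$. Orbits are ordered by $O'\le O$ if $O'\subset\overline O$.

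**Definition.** Let a smooth group $H$ act on an $S$-scheme $X$. A *uniform decomposition* of $X$ consists of

- a finite étale $S$-scheme $V$,
- an $H$-stable subscheme $\mathcal O\subset X\times_SV$, smooth over $V$,
- an open and closed relation $\le$ in $V\times_SV$,

such that, for every geometric point $s$ of $S$, the map $v\mapsto\mathcal O_v$ is an isomorphism from $(V(s),\le)$ onto the poset of $H_s$-orbits on $X_s$.

This notion is stable under base change. The map $H\times_S\mathcal O\to\mathcal O\times_V\mathcal O$ is faithfully flat by the fibrewise criterion, so $V$ is the fppf quotient $H\backslash\mathcal O$.

### Known results

Suppose $2$ is invertible on $S$, $\theta$ is an involution of $G$, and $K$ is an open and closed subgroup of $G^\theta$. Over algebraically closed fields, the $K$-orbits on $\mathcal B$ were classified by Matsuki, Springer and Richardson–Springer [Sp, RS]. Over $S$, Hayashi and Januszewski [HJ] treated the orbits of $\theta$-stable parabolic subgroups.

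The strongest result I know for all orbits is Hayashi's. Let $\mathcal B^{\theta\text{-std}}$ be the scheme of Borel subgroups $B$ in standard position with $\theta(B)$. By [Ha, Theorem 1.8], $K\backslash\mathcal B^{\theta\text{-std}}$ is finite étale and the strata are affinely immersed in $\mathcal B$, provided that:

> **(LC)** For every $\theta$-stable maximal torus $T$ over an étale $S$-scheme, $W_K(G,T)=N_K(T)/(K\cap T)$ is finite étale.

Hayashi verifies (LC) over fields and in some classical examples. He also obtains the conclusion when the Springer map separates the geometric orbits [Ha, Variant 1.10].

For general spherical subgroups, the existence of an open orbit is constant in flat families (Brundan [Br], Knop–Röhrle [KR1], Wedhorn [We]). Knop [Kn2] compared the rational weight lattices, and Knop and Röhrle use these results to classify reductive spherical subgroups in all characteristics [KR1, KR2]. These comparison theorems concern the open orbit. For the full set of orbits, spreading out gives uniformity only after an unspecified integer is inverted.

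### New results

A Dedekind scheme here is a connected regular noetherian scheme of dimension one.

**Theorem A.** *Let $S$ be a Dedekind $\mathbb Z[1/2]$-scheme whose function field has characteristic $0$. Let $G$ be reductive over $S$. Let $H\subset G$ be a smooth closed subgroup with $H^0$ reductive and $H/H^0$ finite, whose geometric generic fibre is spherical. Then $\mathcal B$ and $\mathrm{Par}$ have uniform decompositions under $H$. For $\mathcal B$, the immersion $\mathcal O\to\mathcal B\times_SV$ is affine.*

**Theorem B.** *Let $S$ be any $\mathbb Z[1/2]$-scheme, $G$ a reductive $S$-group with an involution $\theta$, and $K$ an open and closed subgroup of $G^\theta$.*

1. *Hypothesis (LC) holds.*
2. *The quotient $V=K\backslash\mathcal B^{\theta\text{-std}}$ is finite étale. The map $\mathcal B^{\theta\text{-std}}\to\mathcal B\times_SV$ is an affine immersion and defines a uniform decomposition.*
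3. *$\mathrm{Par}$ has a uniform decomposition under $K$.*

Theorem B removes the hypothesis from Hayashi's theorem and adds the closure order and the partial flag schemes. Theorem A needs no involution. It applies, for example, to the standard $\mathbb Z[1/2]$-forms of
$$\mathrm{GL}_n\subset \mathrm{GL}_n\times \mathrm{GL}_{n+1},\quad \mathrm{Sp}_{2n}\subset \mathrm{SL}_{2n+1},\quad \mathrm{GL}_n\subset \mathrm{SO}_{2n+1},\quad \mathrm{Spin}_7\subset \mathrm{SO}_9,\quad \mathrm{SL}_3\subset G_2 .$$
In each case the poset of orbits in every odd characteristic is the same as over $\mathbb C$. I make no claim for non-symmetric pairs over arbitrary bases.

**The prime 2 must be excluded.** Let $\mathrm{GL}(N)$, with $N$ of rank $2$, act on the Lagrangians $\Lambda\subset N\oplus N^*$. The pair $(\dim\Lambda\cap N,\dim\Lambda\cap N^*)$ takes six values. In characteristic $\ne2$, each value gives one orbit. The value $(0,0)$ corresponds to nondegenerate symmetric bilinear forms, and in characteristic $2$ these split into alternating and non-alternating ones. So Theorem A fails for $\mathrm{GL}_2\subset\mathrm{Sp}_4$ over $\mathbb Z$ (compare [Ca]).

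**Reductivity of all fibres is needed.** The group of invertible matrices $\left(\begin{smallmatrix}a&b\\pb&a\end{smallmatrix}\right)$ over $\mathbb Z_p$ is smooth. It has three geometric orbits on $\mathbb P^1$ in the generic fibre and two in the special fibre.

### Method

We lift the open orbit to a valuation ring, and then descend along the $\mathbb P^1$-fibrations attached to simple roots, as in [RS, Kn1]. The difficulty is to exclude degenerations like the last example. This is done by the separation result in §4. Its proof combines three ideas used elsewhere: centralizing a maximal torus of a stabilizer (Ressayre [Re]), twisted conormal bundles (Knop [Kn1]), and Mumford's use of the Cartan decomposition to prove properness of an action.

## 2. The local statement

In §§2–6, $R$ is a complete discrete valuation ring with uniformizer $\varpi$. Its fraction field $F$ has characteristic $0$, and its residue field $k$ is algebraically closed of characteristic $\neq2$. Let $\bar R$ be the valuation ring of $\bar F$.

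We freely replace $R$ by its integral closure in a finite extension of $F$. Fibres and orbits are geometric, and the two fibres are marked by subscripts $F$ and $k$. The groups $H\subset G$ are as in Theorem A, over $R$.

Let $X=G/P$ with $P$ parabolic. For an orbit $O\subset X_F$, let $Y(O)$ be its schematic closure in $X$, and put
$$\mathcal O(O)=Y(O)\smallsetminus\bigcup_{O'<O}Y(O').$$

**Theorem 2.1.**

1. *$\mathcal O(O)$ is smooth over $R$. Its special fibre is a single orbit $\operatorname{sp}(O)$, which is dense in $Y(O)_k$.*
2. *The map $\operatorname{sp}$ is an isomorphism between the posets of orbits on $X_F$ and on $X_k$.*
3. *If $X=\mathcal B$, the immersion $\mathcal O(O)\to\mathcal B$ is affine.*

These assertions can be checked after enlarging $R$. **Until §6.4 we assume $H=H^0$.** We use the following standard facts.

**(F1)** [SGA3, Co] Tori and reductive groups over $R$ are split. Maximal tori of a reductive group are conjugate by $R$-points, and Weyl group elements lift to $R$-points. A subtorus of the special fibre of a smooth affine group lifts to a subtorus. The centralizer of a subtorus in a smooth affine (resp. reductive) group is smooth (resp. reductive). If a Borel subgroup $B$ contains a torus $D$, then $Z_G(D)\cap B$ is a Borel subgroup of $Z_G(D)$.

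**(F2)** (Cartan decomposition.) If $M$ is reductive over $R$, then $M(F)=\bigcup_\mu M(R)\mu(\varpi)M(R)$, where $\mu$ runs over the cocharacters of a maximal torus.

**(F3)** [An, Théorème 4.C and Proposition 2.3.1] The quotient of a flat affine $R$-group of finite type by a flat closed subgroup is a separated scheme. A flat separated $R$-group of finite type with affine generic fibre is affine.

**(F4)** [Kn1, Corollary 2.6] In any characteristic, a spherical subgroup has finitely many orbits on the flag variety.

**(F5)** For a subtorus $D\subset H$, the group $Z_H(D)_F$ has finitely many orbits on $\mathcal B_F^D$.

To see (F5), let $x$ be a $D$-fixed point of an $H_F$-orbit $O$. The tangent space $(\mathfrak h/\mathfrak h_x)^D$ of $O^D$ is a quotient of $\mathfrak h^D$. So the $Z_H(D)$-orbits in $O^D$ are open, and (F4) applies.

For a point $y$ of $\mathcal B$, write $B_y$ for the corresponding Borel subgroup, and put $H_y=H\cap B_y$.

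**Definition.** A section $y\in\mathcal B(R)$ is *good* if $H_y$ is smooth over $R$ and contains a torus that is maximal in both fibres.

For a good section, the orbits of $y_F$ and $y_k$ have the same codimension. We call it the codimension of $y$.

## 3. The open orbit

Let $\Omega\subset\mathcal B$ be the complement of the closure of the union of the non-open orbits of $\mathcal B_F$. It is $H$-stable, and $\Omega_k\ne\emptyset$ for dimension reasons. The first lemma follows the method of [KR1, §3].

**Lemma 3.1.** *$\Omega_k$ is a single $H_k$-orbit.*

*Proof.* Let $\Delta\subset\mathcal B_k$ be an $H_k$-stable prime divisor. A multiple of $\Delta$ is cut out by some $f\in H^0(\mathcal B_k,\mathcal L)$, where $\mathcal L$ is a $G$-equivariant line bundle on $\mathcal B$. The section $f$ is an $H_k$-eigenvector. Characters of $H_k$ lift to $H$, so after twisting the $H$-linearization we may assume $f$ is invariant.

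By Kempf vanishing, $\bigoplus_nH^0(\mathcal B,\mathcal L^n)\to\bigoplus_nH^0(\mathcal B_k,\mathcal L^n)$ is surjective. By Seshadri's theorem ([Se], [KR1, Lemma 3.1]), a power of $f$ lifts to an invariant section over $R$. The zero divisor of this section is flat over $R$ and misses the open orbit of $\mathcal B_F$. Hence it misses $\Omega$. So no $H_k$-stable prime divisor meets $\Omega_k$.

It follows that $\mathcal B_k$ has no nonconstant invariant rational function. By Rosenlicht's theorem it has an open orbit. The corresponding double coset in $G_k$ is affine, being an $H_k$-torsor over a homogeneous space of a Borel subgroup. So the complement of the open orbit is a union of stable prime divisors, and it misses $\Omega_k$. ∎

By (F4), there are now finitely many orbits in both fibres.

**Lemma 3.2.** *Over $\bar F$, let $G$ be adjoint and let $H$ be spherical with $N_G(H)/H$ finite. If $HB$ is open in $G$, then $\pi_0(H\cap B)$ is a $2$-group.*

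*Proof.* Let $\Pi$ be the set of simple roots. Let $\Xi\subset\mathbb Z\Pi$ be the group of characters of $B$ trivial on $H\cap B$. We must show that $\mathbb Z\Pi/\Xi$ has no odd torsion.

We use the following facts about the set $\Sigma\subset\Xi$ of spherical roots; see [BP], [Lu], [BL, §1.1] and [Ti, §30]. Since $N_G(H)/H$ is finite, $\Sigma$ is a basis of $\Xi\otimes\mathbb Q$. There is a subset $\Pi_0\subset\Pi$ orthogonal to $\Xi$ (Luna's $S^p$) such that each $\sigma\in\Sigma$ occurs in the table below, with the indicated simple roots lying in $\Pi_0$. The support of $\sigma$ is numbered as in Bourbaki.

| Row | $\sigma$ and the type of its support | Roots lying in $\Pi_0$ |
|---|---|---|
| 1 | $\alpha$ or $2\alpha$ ($A_1$) | |
| 2 | $\alpha+\alpha'$ ($A_1\times A_1$); $\alpha_1+\alpha_2$ ($G_2$) | |
| 3 | $\alpha_1+\dots+\alpha_n$ ($A_n$ or $B_n$, $n\ge2$) | $\alpha_2,\dots,\alpha_{n-1}$ |
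| 4 | $2(\alpha_1+\dots+\alpha_n)$ ($B_n$, $n\ge2$); $2(\alpha_1+\dots+\alpha_{n-2})+\alpha_{n-1}+\alpha_n$ ($D_n$, $n\ge3$); $2\alpha_1+\alpha_2$ or $4\alpha_1+2\alpha_2$ ($G_2$) | all but $\alpha_1$ |
| 5 | $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ ($F_4$) | $\alpha_1,\alpha_2,\alpha_3$ |
| 6 | $\alpha_1+2\alpha_2+3\alpha_3$ ($B_3$) | $\alpha_1,\alpha_2$ |
| 7 | $\alpha_1+2(\alpha_2+\dots+\alpha_{n-1})+\alpha_n$ ($C_n$, $n\ge3$) | $\alpha_3,\dots,\alpha_n$ |

Since $\Xi/\mathbb Z\Sigma$ is finite, it suffices to show that $\Sigma$ is linearly independent in $\mathbb F_q\Pi$ for each odd prime $q$.

*Rows 6 and 7 occur in no linear relation.* Let $\sigma$ be in one of these rows. Let $a$ (long) and $b$ (short) be the ends of the double bond in its support. Then $a\in\Pi_0$. Let $\phi(\tau)$ be the coefficient of $b$ in $\tau$ minus the coefficient of $a$. Then $\phi(\sigma)=1$. It suffices to show that any $\tau\in\Sigma$ with $\phi(\tau)\neq0$ equals $\sigma$.

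The support of $\tau$ contains $a$. Otherwise it would contain $b$, and then $\langle\tau,a^\vee\rangle<0$.

Suppose the support does not contain $b$. Then $a$ is an end of a type $A$ component of the support. As $\tau\perp a$, the table forces $\tau=a+2a'+a''$, of type $D_3$. The ambient diagram then has three long simple roots, so it has type $B$, and $\sigma$ is in row 6. This gives $a'\in\Pi_0$, although $\tau\not\perp a'$, a contradiction.

Thus the support of $\tau$ contains the double bond. Since $\phi(\tau)\ne0$, $\tau$ is in row 5, 6 or 7. There are three possible ambient types.

- In type $B$ there is only one such element.
- In type $C$, $\tau$ is in row 7 and is not orthogonal to its $\alpha_2$. So this $\alpha_2$ is the last simple root of the component outside $\Pi_0$, which determines $\tau$.
- In type $F_4$, in the numbering of $F_4$, the three candidates exclude each other. Row 5 requires $\alpha_3\in\Pi_0$, and $\alpha_3$ is orthogonal to neither of the other two. Row 6 requires $\alpha_1\in\Pi_0$, and $\alpha_1$ is not orthogonal to the row 7 element $\alpha_2+2\alpha_3+\alpha_4$.

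Hence $\tau=\sigma$.

*Rows 1–5.* Deleting the coordinates in $\Pi_0$ is injective on $\Xi$, because $\Xi\perp\Pi_0$. It turns each element of rows 1–5 into a vector $2^je$ or $e+e'$, where $e\ne e'$ are basis vectors.

Form the graph on the basis vectors with an edge for each vector $e+e'$, and mark $e$ whenever some $2^je$ occurs. Over any field of characteristic $\ne2$, the linear forms killing all these vectors form a space whose dimension is the number of bipartite components without a marked vertex. So the vectors have the same rank over $\mathbb F_q$ as over $\mathbb Q$, and they are independent. ∎

**Proposition 3.3.** *We can replace $(G,H)$ by a pair with the same flag scheme and the same orbits in both fibres, for which a good section of codimension $0$ exists.*

*Proof. Step 1: changing the pair.* Let $T_H$ be a maximal torus of $H$. By (F5), $\mathcal B_F^{T_H}$ is finite. So the centralizer $T$ of the image of $T_H$ in $G_{\rm ad}$ is a torus.

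The connected centralizer of the image of $H_F$ in $G_{{\rm ad},F}$ is a subtorus of $T_F$. It extends to a subtorus $C\subset T$. Conjugation by $C$ is trivial on $H$. Indeed, on the generic fibre the commutators lie in the finite centre of $G_{\rm der}$, so they are trivial by connectedness, and flatness gives the statement over $R$.

The kernel of $H\times C\to G_{\rm ad}$ is therefore central, and equals the kernel of $T_H\times C\to T$. The quotient $H_1$ by this kernel is reductive. It is a closed subgroup of $G_{\rm ad}$ by [Co, Theorem 5.3.5].

In each fibre the connected group $C$ permutes the finitely many $H$-orbits, so it preserves each of them. Thus $H$ and $H_1$ have the same orbits. In characteristic $0$, the connected normalizer of a connected reductive subgroup is its product with its connected centralizer. So $H_{1,F}$ has finite index in its normalizer. Replace $(G,H)$ by $(G_{\rm ad},H_1)$. Now Lemma 3.2 applies.

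*Step 2: every $y\in\Omega(R)$ is good.* Such sections exist, since $\Omega$ is smooth and $\Omega_k\neq\emptyset$. The local structure theorem [BLV] gives a parabolic subgroup $P\supset B_y$ with two properties on the generic fibre:

- $HP=HB_y$;
- $Q=H\cap P$ maps isomorphically onto a subgroup of $\bar P=P/R_uP$ that contains $\bar P_{\rm der}$.

So $\Omega$ is the preimage of an open subscheme $\Omega'\subset G/P$. Both fibres of $\Omega'$ are single orbits, by Lemma 3.1. The orbit map $H\to\Omega'$ is flat on fibres, hence flat. Thus $Q$ is flat over $R$.

Since $Q_F^0$ is reductive, $\Omega'_F$ is affine, and its complement is a divisor. Every effective divisor on $(G/P)_F$ is the pullback of an ample divisor on some $(G/P')_F$ with $P'\supset P$. Here $P'=P$, because $\Omega'_F$ contains no complete curve. Ampleness on $G/P$ depends only on the weight of the line bundle, so the closure of the divisor is ample too. Hence $\Omega'$ is affine.

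By Matsushima's criterion [Ri], $(Q_k)^0_{\rm red}$ is reductive. Its normal unipotent subgroups are finite, so $Q_k\cap R_uP_k$ is finite.

Let $J\subset\bar P$ be the schematic closure of the image of $Q_F$. It is the preimage of a diagonalizable subgroup $A$ of the torus $\bar P/\bar P_{\rm der}$. The group $\pi_0(A_F)=\pi_0(H_{y,F})$ is a $2$-group by Lemma 3.2. So $A$ and $J$ are smooth.

The map $Q\to J$ is quasi-finite and is an isomorphism on generic fibres. Its source is flat and its target is normal. By Zariski's main theorem it is an open immersion.

Hence $H_y$ is an open subgroup of $J\cap(B_y/R_uP)$. The latter is the semidirect product of a smooth diagonalizable group and the unipotent radical of a Borel subgroup of $\bar P$. So $y$ is good. ∎

From now on we assume that a good section of codimension $0$ exists.

## 4. Separation

Let $D\subset H$ be a torus fixing $y\in\mathcal B(R)$. Put
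$$L=Z_G(D),\qquad M=Z_H(D),\qquad \mathcal X=L/(L\cap B_y)\subset\mathcal B .$$
Let $\mathfrak l$ and $\mathfrak m$ be the Lie algebras of $L$ and $M$. For a point $x$ of $\mathcal X$, put $\mathfrak b_x=\operatorname{Lie}(L\cap B_x)$ and $M_x=M\cap B_x$. The quotient of $L\cap B_x$ by its unipotent radical is canonically a fixed torus $\mathbf T$ containing $D$.

Choose a linear form $\lambda$ on $\operatorname{Lie}(\mathbf T/D)=X_*(\mathbf T/D)\otimes R$ whose values on a $\mathbb Z$-basis have residues linearly independent over the prime field of $k$. This is possible because $k$ is algebraically closed. Then
$$\lambda(\nu)\in R^\times\quad\text{for every primitive }\nu\in X_*(\mathbf T/D).\tag{1}$$
Let $\lambda_x$ be the induced form on $\mathfrak b_x$. Define
$$E=\{(x,\xi)\in\mathcal X\times\mathfrak l^*:\xi|_{\mathfrak b_x}=\lambda_x\},\qquad Z=\{(x,\xi)\in E:\xi|_{\mathfrak m}=0\}.$$
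The group $L$ acts on $E$, and $M$ acts on $Z$. Call $x\in\mathcal X(\bar R)$ *liftable* if it is the image of a point of $Z(\bar R)$.

**Lemma 4.1.**

(a) *$E\cong L/T$ for a maximal torus $T$ of $L$. In particular, $Z$ is affine.*

(b) *If $(x,\xi)$ is a point of $Z$ over $\bar F$ or $k$, then every torus in $M_x$ lies in $D$.*

(c) *If $x\in\mathcal X(R)$, $M_x$ is smooth, and $D_F$ is a maximal torus of $M_{x,F}$, then $x$ is liftable.*

(d) *If $x$ and $x'$ are liftable and $x'=hx$ with $h\in M(\bar F)$, then $h\in M(\bar R)\,M_{x,F}^0(\bar F)$.*

*Proof.* (a) A root $\beta$ of $L$ is a character of $\mathbf T/D$, and $\langle\beta,\beta^\vee\rangle=2$. So the image of $\beta^\vee$ in $X_*(\mathbf T/D)$ is primitive or twice a primitive element. By (1), $\lambda(\beta^\vee)$ is a unit.

Write $L\cap B_y=TU$. Let $\xi_0$ be the extension of $\lambda_y$ that vanishes on all root spaces. For $u=\prod_{\beta>0}u_\beta(t_\beta)\in U$, $T$-equivariance gives
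$$(u\xi_0)(e_{-\beta})=\pm\lambda(\beta^\vee)\,t_\beta+\bigl(\text{a polynomial in the }t_\gamma\text{ with }\operatorname{ht}\gamma<\operatorname{ht}\beta\bigr).$$
Hence $u\mapsto u\xi_0$ is an isomorphism from $U$ onto the fibre $E_y$. So $E\cong L/T$, which is affine.

(b) Otherwise, since $D$ is central, $M_x$ contains a torus $D'\supsetneq D$. It embeds in $\mathbf T$. As $\xi$ kills $\mathfrak m$, the form $\lambda$ vanishes on $\operatorname{Lie}(D'/D)$. But $X_*(D'/D)$ contains a primitive element of $X_*(\mathbf T/D)$. This contradicts (1).

(c) The map $\mathfrak m\to\mathfrak l/\mathfrak b_x$ has the same rank on both fibres, so $\mathfrak m+\mathfrak b_x$ is a direct summand of $\mathfrak l$. The group $M_{x,F}^0$ is the product of $D_F$ and a unipotent group, so $\lambda_x$ vanishes on $\mathfrak m\cap\mathfrak b_x$. The form that is $0$ on $\mathfrak m$ and $\lambda_x$ on $\mathfrak b_x$ is therefore well defined, and it extends to $\mathfrak l$.

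(d) First work over $\bar F$. The fibre $Z_x$ is an affine space of dimension $\dim\mathcal X-\dim Mx$. By (F5), $\dim\mathcal X\le\dim M/D$. Therefore
$$\dim Z_x\le\dim M_x/D .$$
By (a) and (b), the stabilizer in $M_x$ of any point of $Z_x$ has identity component $D$. So every $M_x^0$-orbit in $Z_x$ is open, and $M_x^0$ is transitive on $Z_x$.

Let $z,z'\in Z(R)$ lift $x,x'$. Multiplying $h$ on the right by an element of $M^0_{x,F}(\bar F)$ and enlarging $R$, we may assume $h\in M(F)$ and $hz=z'$.

Write $h=a\mu(\varpi)b$ as in (F2), and put $z_1=bz$. Both $z_1$ and $\mu(\varpi)z_1$ lie in $Z(R)$. Suppose $f\in R[Z]$ satisfies $f(\mu(t)w)=t^nf(w)$ with $n<0$. Then $\varpi^nf(z_1)\in R$, so $f$ vanishes at $z_{1,k}$. As $Z$ is affine, $\lim_{t\to0}\mu(t)z_{1,k}$ exists in $Z(k)$.

This limit is fixed by $\mu$. By (b), $\mu$ is a cocharacter of $D$. Hence $h\in M(R)D(F)$. ∎

Call $y\in\mathcal B(R)$ *admissible* if it is fixed by a torus $D\subset H$ such that $D_F$ is maximal in $H_{y,F}$ and $Z_H(D)\cap B_y$ is smooth. Good sections are admissible by (F1).

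**Proposition 4.2 (separation).** *Let $y$ and $y'$ be admissible, with $y'=hy$ for some $h\in H(\bar F)$. Then $h\in H(\bar R)\,H_{y,F}^0(\bar F)$. In particular, $y$ and $y'$ are $H(\bar R)$-conjugate.*

*Proof.* Let $D$ and $D'$ be the tori attached to $y$ and $y'$, and put $M=Z_H(D)$. Multiplying $h$ on the right by an element of $H^0_{y,F}(\bar F)$, we may assume $hD_Fh^{-1}=D'_F$.

Choose maximal tori $T_1\supset D$ and $T_2\supset D'$ of $H$. On the generic fibre, $T_1$ and $h^{-1}T_2h$ are maximal tori of $M$. So some element of $hM(\bar F)$ conjugates $T_1$ to $T_2$. By (F1), this element lies in $H(\bar R)T_1(\bar F)$. Thus $h=am$ with $a\in H(\bar R)$ and $m\in M(\bar F)$.

The section $a^{-1}y'=my$ lies in $\mathcal X(\bar R)$, and it is admissible for the torus $a^{-1}D'a=D$. Lemma 4.1(c) and (d) give $m\in M(\bar R)M^0_{y,F}(\bar F)$. ∎

## 5. One simple root

For a simple root $\alpha$, let $\pi_\alpha:\mathcal B\to G/P_\alpha$ be the associated $\mathbb P^1$-bundle. Its fibres are the *$\alpha$-lines*.

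Let $x$ be a geometric point, $\ell$ the $\alpha$-line through it, and $Q$ the stabilizer of $\ell$ in $H$. Then $Hx\cap\ell=Qx$. We say that $\alpha$ *raises* $x$ if $Qx$ is finite. In that case, by finiteness of the set of orbits, $\ell$ contains an open orbit $Qx^+$, and $\dim Hx^+=\dim Hx+1$.

If $\alpha$ does not raise $x$, then $\overline{Hx}$ is a union of $\alpha$-lines. Any two points of the flag variety are joined by a chain of lines. So every point of a non-open orbit is raised by some $\alpha$.

**Proposition 5.1.** *Let $y$ be good, and suppose $\alpha$ raises neither $y_F$ nor $y_k$. Let $\ell$ be the $\alpha$-line through $y$, let $P\supset B_y$ be its stabilizer in $G$, and put $Q=H\cap P$. Then $Q$ is smooth and $Q/H_y$ is an open subscheme of $\ell$. Its complement $\Phi$ is the union of at most two disjoint sections, and these sections are good.*

We call these the *boundary sections* of $(y,\alpha)$.

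*Proof.* We have
$$\dim\operatorname{Lie}Q_k\le\dim\operatorname{Lie}H_{y,k}+1=\dim Q_k,$$
so $Q_k$ is smooth. The groups $Q_k$ and $Q_k^0$ have the same open orbit on $\ell_k$, so $Q_k=Q_k^0H_{y,k}$.

The schematic closure of $Q_F$ contains the flat group $H_y$. Its special fibre is a subgroup of $Q_k$ of full dimension, so it contains $Q_k^0$. Hence this special fibre is $Q_k$. It follows that $Q$ is flat, and thus smooth. The map $Q/H_y\to\ell$ is an open immersion on both fibres, hence an open immersion.

Let $D\subset H_y$ be a torus that is maximal in both fibres. We use the notation of §4.

**Case 1: $D$ acts nontrivially on $\ell$.**

Choose a maximal torus of $B_y$ containing $D$, and let $y'$ be its other fixed section on $\ell$. In each fibre $D$ is transitive on $\ell\smallsetminus\{y,y'\}$. So $\Phi$ is contained in the section $y'$.

The groups $B_y$ and $B_{y'}$ differ only in the roots $\pm\alpha$, and these are not roots of $L$. Therefore $M\cap B_{y'}=M\cap B_y$. A torus is maximal if it is maximal in its centralizer. So $D$ is maximal in both fibres of $H_{y'}$, and $y'$ is admissible.

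If $y'_F\in Q_Fy_F$, Proposition 4.2 gives $y'_k\in Q_ky_k$, and $\Phi=\emptyset$. Otherwise $Q_F$ fixes $y'_F$, so $Q$ fixes $y'$ by flatness. Then $\Phi=\{y'\}$ and $H_{y'}=Q$, so $y'$ is good.

**Case 2: $D$ acts trivially on $\ell$.**

Now $\ell\subset\mathcal X$. In either fibre, let $\Gamma$ be the image of $Q^0$ in $\operatorname{Aut}(\ell)\cong\mathrm{PGL}_2$. The point $y$ lies in an open $\Gamma$-orbit. Its stabilizer in $\Gamma$ contains no nontrivial torus, because $D$ is maximal in $H_y$. The list of smooth connected subgroups of $\mathrm{PGL}_2$ shows that $\Gamma$ is $\mathbb G_m$ or $\mathbb G_a$.

The maximal tori of that fibre of $Q$ have dimension $\dim D+1$ or $\dim D$, respectively. The group $M\cap P=Z_Q(D)$ is smooth. In each fibre its identity component also has image $\Gamma$, since $D$ has trivial image.

*Case 2a: $\Gamma=\mathbb G_m$ in the special fibre.* Lift a maximal torus of $Q_k$ to a torus $D_1\subset Q$. It acts nontrivially on $\ell$. So $\Gamma=\mathbb G_m$ in the generic fibre too, and $D_1$ is maximal in both fibres of $Q$.

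The set $\Phi$ consists of the two disjoint fixed sections of $D_1$. The group $Q$ permutes them. Their stabilizers are therefore open in $Q$ and contain $D_1$. Both sections are good.

*Case 2b: $\Gamma=\mathbb G_a$ in the special fibre.* Let $\bar x\in\ell(k)$ be its fixed point. We claim that there is a liftable $x\in\ell(\bar R)$ with $x_k=\bar x$.

Put $\mathfrak p=\operatorname{Lie}(L\cap P)$ and $\mathfrak q=\mathfrak m\cap\mathfrak p$. Since $M\cap P$ is smooth, $\mathfrak m+\mathfrak p$ is a direct summand of $\mathfrak l$. So it suffices to find $x$ reducing to $\bar x$ and $\eta\in\mathfrak p^*\otimes\bar R$ such that $\eta|_{\mathfrak b_x}=\lambda_x$ and $\eta|_{\mathfrak q}=0$.

The group $M_y$ is smooth, and it has codimension one in $M\cap P$ in both fibres. Thus
$$\mathfrak q=\operatorname{Lie}(M_y)\oplus Rv,\qquad v_k\notin\mathfrak b_{y,k}.$$
The group $M_{y,F}^0$ acts trivially on $\ell$, and it is the product of $D_F$ and a unipotent group. So for every $x\in\ell(\bar R)$, $\operatorname{Lie}(M_y)$ lies in $\mathfrak b_x$ and is killed by $\lambda_x$. The only remaining condition is $\eta(v)=0$.

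The pairs $(x,\eta)\in\ell\times\mathfrak p^*$ with $\eta|_{\mathfrak b_x}=\lambda_x$ form an $\mathbb A^1$-bundle over $\ell$. Its special fibre is integral. The function $\eta(v)$ is not identically zero on that fibre, since $v_k\notin\mathfrak b_{y,k}$. So the zero scheme of $\eta(v)$ is flat over $R$.

This zero scheme has a $k$-point above $\bar x$. Indeed, $(M\cap P)_k^0$ fixes $\bar x$ and is the product of $D_k$ and a unipotent group, so $\lambda_{\bar x}(v_k)=0$. By flatness this $k$-point lifts to an $\bar R$-point. This proves the claim.

Suppose $x_F$ lay in the open $Q_F$-orbit. Then it would be $M(\bar F)$-conjugate to $y_F$. Lemma 4.1(c) and (d) would give $\bar x\in H_ky_k\cap\ell_k=Q_ky_k$, which is false.

So $x_F$ is fixed by $Q_F^0$. By Lemma 4.1(b), $D_F$ is a maximal torus of $Z_Q(D)_F$, and hence of $Q_F$. Thus $\Gamma=\mathbb G_a$ in the generic fibre as well. Therefore $\Phi=\{x\}$. By flatness $H_x=Q$, and $x$ is good. ∎

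## 6. Proof of Theorem 2.1

### 6.1. The induction

**Proposition 6.1.** *The following hold for every $c\ge0$.*

(a) *Every orbit of codimension $c$, in either fibre, contains the corresponding fibre of a good section.*

(b) *Let $y$ be good of codimension $c$, and suppose $\alpha$ raises $y_F$ or $y_k$. Then $y$ is a boundary section of some pair $(y^+,\alpha)$. In particular, $\alpha$ raises both $y_F$ and $y_k$.*

(c) *Two good sections of codimension $c$ that are conjugate in one fibre are $H(\bar R)$-conjugate.*

(d) *If $y$ is good of codimension $c$ with generic orbit $O$, then $H/H_y\to Y(O)$ is an open immersion, and its special fibre is dense in $Y(O)_k$.*

*Proof.* For $c=0$, (a) is Proposition 3.3 and (b) is vacuous. Part (c) follows from Proposition 4.2. Part (d) holds because $H/H_y\to\mathcal B$ is an open immersion on both fibres. Now let $c>0$ and assume the result for $c-1$.

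(a) Let $x$ be a point of the orbit, and let $\alpha$ be any simple root raising it. Choose $x^+$ as in §5. After conjugating $x$, we may assume by induction that $x^+$ is a fibre of a good section $y^+$. By (b) for $c-1$, $\alpha$ raises neither fibre of $y^+$. By Proposition 5.1, $x$ is a fibre of a boundary section of $(y^+,\alpha)$, and that section is good.

(b) If $\alpha$ raises $y_k$, it raises $y_F$, because semicontinuity gives
$$\dim H_F\pi_\alpha(y_F)\ge\dim H_k\pi_\alpha(y_k)=\dim H_ky_k=\dim H_Fy_F .$$
By the proof of (a), $y_F$ is conjugate to the generic fibre of a boundary section for $\alpha$. By Proposition 4.2, $y$ is $H(\bar R)$-conjugate to that section. So $y$ is itself a boundary section.

(c) For the generic fibre this is Proposition 4.2. Suppose $y_k$ and $y'_k$ are conjugate, and choose $\alpha$ raising them. By (b), $y$ and $y'$ are boundary sections of pairs $(y^+,\alpha)$ and $(y'^+,\alpha)$. The points $y^+_k$ and $y'^+_k$ are conjugate. By induction we may assume $y^+=y'^+$.

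Then $y'_k=\bar qy_k$ for some $\bar q\in Q(k)$. Lift $\bar q$ to $q\in Q(R)$, using the smoothness of $Q$. The boundary sections $qy$ and $y'$ meet, so they are equal.

(d) Let $\alpha$ be any simple root raising $y$. Take $y^+$, $\ell$ and $Q$ as in (b). Let $O^+$ be the generic orbit of $y^+$, and let $W$ be the schematic closure of $\pi_\alpha(O^+)$. Then $Y(O^+)=\pi_\alpha^{-1}(W)$.

By induction, $H/H_{y^+}\to W$ is smooth. It factors through the smooth surjection $H/H_{y^+}\to H/Q$. So $H/Q\to W$ is a smooth monomorphism, that is, an open immersion. Hence $H\times^Q\ell$ is an open subscheme of $Y(O^+)$.

By (c), the $Q$-orbit of $y$ is a union of whole boundary sections, so it is closed in $\ell$. Thus $H/H_y$ is closed in $H\times^Q\ell$. It is therefore a subscheme of $\mathcal B$, open in its closure $Y(O)$.

It remains to prove density. Put $d=\dim O$. Each irreducible component of $Y(O)_k$ has dimension $d$ and contains a dense orbit $O'$. Choose $\alpha$ raising $O'$. The flat proper scheme $\pi_\alpha(Y(O))$ then has fibre dimension at least $d$. So $\alpha$ raises $y$, and the preceding discussion applies to this $\alpha$.

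By induction, $W_k$ is irreducible. It has dimension $d$, so the $d$-dimensional orbit $\pi_\alpha(O')$ is its open orbit $(H/Q)_k$. Consequently
$$O'\subset Y(O)\cap(H\times^Q\ell)=H/H_y .\qquad∎$$

By (a) and (c), sending $H_Fy_F$ to $H_ky_k$ for good $y$ defines a bijection $\operatorname{sp}$ between the orbits in the two fibres of $\mathcal B$.

### 6.2. Affineness

**Lemma 6.2.** *If $y$ is good, then $H/H_y\to\mathcal B$ is an affine morphism.*

*Proof.* Write $B=B_y$ and $U=R_uB$. The pullback of this map along $G\to G/B$ is $H\times^{H_y}B\to G$. This is also a pullback of $H_y\backslash B\to H\backslash G$. As $H\backslash G$ is separated, it suffices to show that $B/H_y$ is affine.

Let $J$ be the closure of $H^0_{y,F}$. It is open and closed in the regular scheme $H_y$. Proposition 4.2 with $y'=y$ shows that every component of $H_{y,F}$ contains an $\bar R$-point. So, after enlarging $R$, $H_y/J$ is a finite constant group.

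Let $D\subset H_y$ be a torus that is maximal in both fibres. By flatness, $J\to B/U$ factors through the image of $D$. Thus $J=D\ltimes N$, where $N=J\cap U$ is flat.

Quotients of affine schemes by free actions of split tori or of finite groups are affine. So it suffices to show that $B/N$ is affine, or equivalently that $U/N$ is affine.

Let $C_i$ be the ascending central series of $U_F$, and let $N_i$ be the schematic closure of $N_FC_i$. Then $N=N_0\subset\dots\subset N_r=U$, and each term is normal in the next. By (F3), $N_{i+1}/N_i$ is affine. The map $U/N_i\to U/N_{i+1}$ is a torsor under this group. Hence $U/N$ is affine. ∎

### 6.3. The closure order and partial flags

Let $y$ be good with generic orbit $O$. By Lemma 6.2, the complement of $H/H_y$ in $Y(O)$ has pure codimension one [EGA, 21.12.7]. By Proposition 6.1(d), none of its components lies in the special fibre. So this complement is the closure of its generic fibre. Therefore $H/H_y=\mathcal O(O)$, and by induction on $\dim O$,
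$$Y(O)=\bigcup_{O'\le O}\mathcal O(O')\quad\text{as sets}.\tag{2}$$
Since $Y(O)_k$ is the closure of $\operatorname{sp}(O)$, equation (2) shows that $\operatorname{sp}$ is an isomorphism of posets. This proves Theorem 2.1 for $\mathcal B$.

Now let $\pi:\mathcal B\to G/P$ be the projection, and let $I$ be the set of simple roots of a Levi subgroup of $P$. Call an orbit *$I$-maximal* if no $\alpha\in I$ raises it. Equivalently, its closure is a union of fibres of $\pi$.

In each fibre, $O\mapsto\pi(O)$ is an isomorphism from the poset of $I$-maximal orbits onto the poset of orbits on $G/P$. By Proposition 6.1(b), $\operatorname{sp}$ matches the $I$-maximal orbits of the two fibres.

For $I$-maximal $O$ we have $Y(O)=\pi^{-1}Y(\pi O)$. So $Y(\pi O)_k$ is the closure of $\pi(\operatorname{sp}O)$, and $\mathcal O(\pi O)$ has special fibre $\pi(\operatorname{sp}O)$ as a set. Moreover,
$$\mathcal O(O)\to\mathcal O(\pi O)\ \text{ is smooth and surjective}.\tag{3}$$
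Hence $\mathcal O(\pi O)$ is smooth. This proves Theorem 2.1 when $H=H^0$.

### 6.4. Disconnected groups

In general $H/H^0$ is a finite constant group, and its elements lift to $H(R)$. It permutes the $H^0$-orbits compatibly with $\operatorname{sp}$. An $H$-orbit $O$ is a union of $H^0$-orbits $O_i$ of equal dimension. Equation (2) holds for $H^0$ on every $G/P$. It shows that $\mathcal O(O)$ is the disjoint union of the open and closed subschemes $\mathcal O(O_i)$. All three assertions of Theorem 2.1 follow. ∎

## 7. Proof of Theorem A

Let $X$ be $\mathcal B$ or $\mathrm{Par}$. Choose a finite Galois extension of the function field of $S$ over which all geometric generic orbits are defined. Let $S'$ be the normalization of $S$ in it. Define $Y(O)$ and $\mathcal O(O)$ in $X_{S'}$ as in §2. Their formation commutes with flat base change.

The local ring at each closed point $s'\in S'$ has a flat local extension $R$ as in §2. Over $R$, $X$ is a disjoint union of schemes $G/P$. By Theorem 2.1 and flat descent, the $\mathcal O(O)$ form a uniform decomposition of $X_{S'}$. The immersions are affine if $X=\mathcal B$.

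An element $\sigma$ of the inertia group at $s'$ acts trivially on $X_{s'}$. So $Y(\sigma O)_{s'}=Y(O)_{s'}$, and Theorem 2.1 gives $\sigma O=O$. The Galois set of generic orbits is therefore unramified. It defines a finite étale $S$-scheme $V$, split by $S'$. The closure order is Galois invariant, so it defines an open and closed relation on $V$.

The generic orbits descend to a subscheme of the generic fibre of $X\times_SV$. Let $\mathcal O$ be its schematic closure minus the closure of its boundary. Then $\mathcal O_{S'}=\coprod_O\mathcal O(O)$. The required properties descend along the finite flat cover $S'\to S$. ∎

## 8. Proof of Theorem B

We use three results of [Ha] that do not depend on (LC).

- The fixed scheme of an involution of a smooth separated $S$-scheme is smooth and closed (Definition-Proposition 2.1).
- The scheme $\mathcal B^{\theta\text{-std}}$ is smooth, quasi-compact and separated over $S$. It represents the Borel subgroups that étale locally contain a $\theta$-stable maximal torus (Proposition 3.2). Its map to $\mathcal B$ is a monomorphism, bijective on geometric points.
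- The group $W_K(G,T)$ is an open subgroup of the Weyl group scheme $W(G,T)$ (Corollary 2.4).

**Step 1: étale locally, $(G,\theta)$ comes from an étale $\mathbb Z[1/2]$-scheme.**

We may assume that $G$ comes from a split group $G_0$ over $\mathbb Z[1/2]$. Put $A=\operatorname{Aut}(G_0)$, and let $\mathcal I=\{a\in A:a^2=1\}$. This is the fixed scheme of inversion, so it is smooth.

The map $A\times\mathcal I\to\mathcal I\times\mathcal I$ given by $(g,a)\mapsto(gag^{-1},a)$ is smooth. Indeed, $1-\operatorname{Ad}a$ maps $\operatorname{Lie}A$ onto the tangent space $\ker(1+\operatorname{Ad}a)$ of $\mathcal I$. In particular, conjugacy classes in the geometric fibres of $\mathcal I$ are open.

So at a geometric point $s$ of $S$, the involution $\theta_s$ is conjugate to one defined over a finite extension of the prime field. That involution lifts to some $a_0\in\mathcal I(S_0)$, where $S_0$ is connected, affine and étale over $\mathbb Z[1/2]$. The transporter from $a_0$ to $\theta$ is smooth over $S\times S_0$ and has a point above $s$. It therefore has a section on an étale neighbourhood of $s$.

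**Step 2: over $S_0$, the component group of $G^\theta$ is finite étale.**

The group $(G^\theta)^0$ is reductive, since its fibres are [St]. The quotient $G^\theta/(G^\theta)^0$ is separated, étale and of finite type [Co, Proposition 3.1.3]. By the valuative criterion it suffices to show, for $R$ as in §2, that the component of any $g\in G^\theta(\bar F)$ contains an $\bar R$-point.

The smooth scheme $\mathcal B^\theta$ has nonempty fibres [St, Theorem 7.5]. So there is a $\theta$-stable Borel pair $(B,T)$ over $R$. The Borel subgroup $gB_Fg^{-1}$ extends to a $\theta$-stable Borel subgroup $B'$ over $\bar R$. Choose a $\theta$-stable maximal torus $T'\subset B'$, and an element $a\in G(\bar R)$ carrying $(B,T)$ to $(B',T')$.

Then $t=a^{-1}\theta(a)$ lies in $T(\bar R)$, and $g=ab$ with $b\in B(\bar F)$. Since $\theta(g)=g$, we have $t=b\theta(b)^{-1}$. Projecting to $T$ shows that $t$ lies in the image subtorus of $c\mapsto c\theta(c)^{-1}$. Hence $t=c\theta(c)^{-1}$ for some $c\in T(\bar R)$.

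Now $ac\in G^\theta(\bar R)$, and
$$(ac)^{-1}g\in T^\theta(\bar F)\,(R_uB)^\theta(\bar F).$$
The unipotent group $(R_uB)_F^\theta$ is connected, as $F$ has characteristic $0$. Every component of the diagonalizable group $T^\theta_F$ contains an $\bar R$-point. This proves the claim.

After a finite étale cover of $S_0$, the component group is constant. So $K$, too, comes étale locally from $S_0$.

**Step 3: assertions (2) and (3).**

Assertion (2) is étale local and stable under base change. So we may assume $S=S_0$. The generic fibre of $K$ is spherical [Sp], and Theorem A gives a uniform decomposition $\mathcal O\to V$. We may assume $V$ is constant. It remains to identify $\mathcal O$ with $\mathcal B^{\theta\text{-std}}$.

For a point $B$ of $\mathcal B^{\theta\text{-std}}$ over any base, $B\cap\theta B$ is smooth [SGA3, XXVI, 4.5.1]. The stabilizer $K\cap B$ is open in $(B\cap\theta B)^\theta$, so it is smooth. Hence the orbit dimension is locally constant on $\mathcal B^{\theta\text{-std}}$.

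Each connected component of $\mathcal B^{\theta\text{-std}}$ is integral and flat over $S$. It maps into $Y(O)$, where $O$ is the orbit containing its generic point. By (2) and constancy of the orbit dimension, it maps into $\mathcal O(O)$.

We obtain a $K$-equivariant monomorphism $\mathcal B^{\theta\text{-std}}\to\mathcal O$ that is bijective on geometric points. Over each orbit in a geometric fibre, it is a map of reduced homogeneous spaces with the same stabilizer scheme. So it is an isomorphism on fibres. Both schemes are smooth, so it is an isomorphism [EGA, 17.9.5]. This proves assertion (2).

For general $S$, consider the pairs consisting of a parabolic type $I$ and an $I$-maximal point of $V$. By §6.3, they form a finite étale $S$-scheme. Take the fppf images in $\mathrm{Par}$ of the corresponding strata of $\mathcal B^{\theta\text{-std}}$. By (3), these images are étale locally the base change of the uniform decomposition of Theorem A. Immersions descend, so assertion (3) follows.

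**Step 4: assertion (1).**

Let $T$ be a $\theta$-stable maximal torus. Working étale locally, choose a Borel subgroup $B\supset T$. The map $w\mapsto[wBw^{-1}]$ is a morphism $W(G,T)\to V$ of finite étale schemes. Its fibre $W'$ over $[B]$ is open and closed, and it contains $W_K(G,T)$.

Let $w$ be a geometric point of $W'$. Then $wBw^{-1}=\kappa B\kappa^{-1}$ for some $\kappa\in K$. Both $T$ and $\kappa T\kappa^{-1}$ are $\theta$-stable maximal tori of this Borel subgroup. Let $U$ be its unipotent radical. By [Sp, Corollary 4.4], the two tori are conjugate under $(U\cap\theta U)^\theta$.

This group is the fixed group of a semisimple automorphism of a connected unipotent group. It is therefore connected, so it lies in $K$. We may thus choose $\kappa$ to normalize $T$, and then $\kappa$ represents $w$.

The open subschemes $W_K(G,T)$ and $W'$ have the same geometric points, so they are equal. Hence $W_K(G,T)$ is finite étale. ∎
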